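\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bt}{\bar t}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
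\DeclareMathOperator{\rd}{rd}

\title[Positive holomorphic sectional curvature]{Compact K\"ahler manifolds with Hermitian metrics of positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which projective manifolds $Y$ are holomorphic images of compact Hermitian manifolds with positive holomorphic sectional curvature. They are exactly those that carry no singular Finsler metric whose logarithm is subharmonic along holomorphic discs. For such $Y$, the product $Y\times\PP^m$ has a Hermitian metric with positive holomorphic sectional curvature for all large $m$. The criterion holds for rationally connected manifolds and for Kummer manifolds. As an application, we disprove both conclusions of a conjecture of X.~Yang: a compact K\"ahler manifold with a Hermitian metric of positive holomorphic sectional curvature need be neither rationally connected nor projective.
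\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statements}

This paper studies the MRC fibration of a compact K\"ahler manifold that carries a Hermitian metric, not assumed to be K\"ahler, with positive holomorphic sectional curvature. Curvature always refers to the Chern connection. We first recall the problem and give the counterexamples. We then state the general criterion from which they follow.

\subsection{Holomorphic sectional curvature and rational connectedness}
A compact K\"ahler manifold is \emph{rationally connected} if any two of its points lie on a chain of rational curves. Its \emph{rational dimension} $\rd(X)$ is the dimension of a general fibre of its MRC fibration. Yau conjectured that a \emph{K\"ahler} metric with positive holomorphic sectional curvature forces projectivity and rational connectedness. This was proved by Heier--Wong \cite{HW} for projective manifolds and by Yang \cite{Y18} in general. Yang then proposed to drop the K\"ahler condition on the metric.

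\begin{conjecture}[{Yang, \cite[Conjecture 1.9]{Y20}}]\label{conj}
If a compact K\"ahler manifold has a Hermitian metric with quasi-positive holomorphic sectional curvature, then it is projective and rationally connected.
\end{conjecture}

Building on \cite{LZZ}, S.~Zhang and X.~Zhang \cite[Theorem 1.4]{ZZ} showed that a compact K\"ahler manifold is rationally connected if and only if its tangent bundle is BC-$p$ positive for every $p$. They deduced the conjecture for conformally K\"ahler metrics with positive holomorphic sectional curvature \cite[Theorem 1.6]{ZZ}. Tang \cite{Tang} obtained projectivity under the stronger hypothesis of positive real bisectional curvature. In the opposite sign, Wan \cite{Wan} proved that a Hermitian metric with quasi-negative holomorphic sectional curvature on a compact K\"ahler manifold makes the canonical bundle ample.

Two weaker hypotheses are known to be insufficient. Qing--Sun--Zhou \cite{QSZ} and Chou--Wu \cite{CW} found K3 surfaces with RC-positive tangent bundle, and Lin--Ren \cite{LR} found metrics of positive real bisectional curvature on Hopf surfaces. Neither example contradicts Conjecture \ref{conj}: a K3 surface has no Hermitian metric with positive holomorphic sectional curvature \cite{Y16}, and a Hopf surface is not K\"ahler.

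Our first main result is that both conclusions fail, even when the curvature is strictly positive.

\begin{theorem}\label{thm-counter}
Let $S$ be a projective Kummer K3 surface, and let $m$ be sufficiently large.
\begin{itemize}
\item[(1)] The projective manifold $S\times\PP^m$, which is not rationally connected, has a Hermitian metric with positive holomorphic sectional curvature.
\item[(2)] So does $S'\times\PP^m$ for every sufficiently small deformation $S'$ of $S$. In particular, there are non-projective compact K\"ahler manifolds with such metrics.
\end{itemize}
\end{theorem}

\noindent Thus the conformally K\"ahler hypothesis in \cite[Theorem 1.6]{ZZ} cannot be removed. By \cite[Theorem 1.2]{ZZ}, the tangent bundles of these manifolds are not BC-$2$ positive for any metric.

\subsection{A criterion for the base}
The second objective is to find the condition that replaces rational connectedness.

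\begin{definition}
A \emph{subharmonic weight} on a complex manifold $Y$ is an upper semi-continuous function $\Phi:T_Y\setminus0\to[-\infty,\infty)$, not identically $-\infty$, such that
\begin{itemize}
\item $\Phi(cv)=\Phi(v)+\log|c|^2$ for all $c\in\C^*$;
\item $\Phi(\gamma')$ is subharmonic, or identically $-\infty$, for every immersed holomorphic disc $\gamma$ in $Y$.
\end{itemize}
\end{definition}

\noindent In other words, $e^\Phi$ is a singular Finsler metric with semi-negative holomorphic sectional curvature. This is a form of the singular $1$-jet metrics of Demailly \cite{Dem}. For example, a nonzero holomorphic $1$-form $\alpha$ gives the weight $\log|\alpha(v)|^2$.

\begin{theorem}\label{thm-main}
For a projective manifold $Y$ of positive dimension, the following are equivalent.
\begin{itemize}
\item[(a)] For all large $m$, the product $Y\times\PP^m$ has a Hermitian metric with positive holomorphic sectional curvature.
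\item[(b)] Some compact Hermitian manifold with positive holomorphic sectional curvature admits a surjective holomorphic map to $Y$.
\item[(c)] $Y$ has no subharmonic weight.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The following statements hold.
\begin{itemize}
\item[(1)] Every rationally connected projective manifold satisfies {\rm(a)}.
\item[(2)] As $X$ ranges over compact K\"ahler manifolds having a Hermitian metric with positive holomorphic sectional curvature, $\dim X-\rd(X)$ takes every non-negative integer value except $1$, and never takes the value $1$.
\item[(3)] Such an $X$ need not be simply connected.
\end{itemize}
\end{corollary}

\noindent For Hermitian metrics on rationally connected manifolds, the closest earlier results are the uniformly RC-positive metrics of \cite{QSZ} and the K\"ahler metrics with positive holomorphic sectional curvature on rational surfaces of \cite{Zh}. Our proof gives no explicit value of $m$, and we do not know the least dimension of a counterexample. The strictly positive case of Conjecture \ref{conj} does hold for surfaces, by \cite{Y16} and the absence of holomorphic $1$-forms.

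We now describe the proof of (c)$\Rightarrow$(a). A duality argument first gives a smooth \emph{Finsler} metric on $Y$ with positive curvature along a field of discs (Proposition \ref{prop-dual}). Such a metric is a minimum of Hermitian metrics, one for each tangent direction. We use the additional coordinates of $\PP^m$ to record that direction. Where the record is correct, the curvature is essentially that of the Finsler metric. Where it is wrong, it is driven towards the correct value, and this produces positive curvature (Proposition \ref{prop-track}). A non-split Euler sequence makes the mechanism effective for every tangent vector of the total space. We obtain a metric with a pole along a linear subspace (Proposition \ref{prop-pole}), and a rapidly oscillating perturbation removes the pole (Proposition \ref{prop-remove}).

Several ingredients have known models. The duality follows the arguments of Gauduchon \cite{Gau}, Lamari \cite{Lam} and Yang \cite{Y19} for line bundles, with a hypoelliptic operator in place of an elliptic one. The oscillating perturbations are in the manner of Nash \cite{Nash}, and the cut-off near a submanifold is of the kind used for local flexibility in \cite{BH}. The idea of gaining curvature by making flat curves non-geodesic was suggested by the example in \cite{LR}.

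\medskip
\emph{The paper is organized as follows.} Section \ref{sec-basic} collects curvature formulas. Section \ref{sec-weights} treats subharmonic weights and their duality with Finsler metrics. Section \ref{sec-construction} constructs the Hermitian metrics and proves the results above.

\section{Basic materials}\label{sec-basic}

\subsection*{Notations and Conventions}
Manifolds are connected, and $\PP(E)$ is the space of lines in $E$. For a Hermitian form $h$ we write $h(\xi)=h(\xi,\bar\xi)$. The Levi form of a function $\varphi$ is $\mL\varphi$. For a Hermitian metric $h$ we put $R_h(\xi)=R^h(\xi,\bar\xi,\xi,\bar\xi)$, so that positive holomorphic sectional curvature means $R_h(\xi)>0$ for $\xi\ne0$.

A \emph{disc} is a holomorphic map $t\mapsto\gamma(t)$ defined near $0\in\C$. We write $\Delta=\p_t\p_{\bt}$, and derivatives along a disc are normally evaluated at $t=0$. The positive constants $c,C$ may change from line to line.

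\subsection{Curvature along discs}
Let $\alpha$ be a smooth section, along a disc, of a Hermitian holomorphic bundle with curvature $\Theta=[\nabla_t,\nabla_{\bt}]$. Then
\begin{equation}\label{eq-bochner}
\Delta|\alpha|^2=|\nabla_t\alpha|^2+|\nabla_{\bt}\alpha|^2+2\re\langle\nabla_t\nabla_{\bt}\alpha,\alpha\rangle-\langle\Theta\alpha,\alpha\rangle .
\end{equation}

\begin{lemma}\label{lem-disc}
Let $h$ be a Hermitian metric and let $\xi\neq0$.
\begin{itemize}
\item[(1)] With the maxima taken over discs such that $\gamma'(0)=\xi$,
\[
R_h(\xi)=\max_\gamma\big(-\Delta h(\gamma')\big)=h(\xi)\max_\gamma\big(-\Delta\log h(\gamma')\big).
\]
\item[(2)] $R_{e^{-\psi}h}=e^{-\psi}(R_h+\mL\psi\cdot h)$.
\item[(3)] If $\xi$ is tangent to a complex submanifold $A$, then $R_h(\xi)=R_{h|_A}(\xi)+|\II(\xi,\xi)|^2$, where $\II$ is the second fundamental form.
\item[(4)] Let $g_\tau$, $\tau\in[0,1]$, be a smooth family of metrics on a compact manifold. Let $h$ be obtained by substituting a smooth function for $\tau$. Then, for $\xi$ of unit length,
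\[
R_h(\xi)\ge R_{g_\tau}(\xi)-C\big(|\p\tau(\xi)|+|\p\tau(\xi)|^2+|\mL\tau(\xi)|\big).
\]
Here $\tau$ is frozen in $R_{g_\tau}$, and $C$ depends only on the family.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq-bochner}, $-\Delta h(\gamma')=R_h(\xi)-|\nabla_t\gamma'|^2$, and $\nabla_t\gamma'$ can be prescribed. Together with $|\p_th(\gamma')|^2\le h(\xi)|\nabla_t\gamma'|^2$, this gives (1), and then (2). Applying the same identity to discs in $A$ gives (3). For (4), evaluate $-\Delta h(\gamma')$ on a disc that is extremal for the frozen metric.
\end{proof}

\subsection{Euler sequences}\label{sec-euler}
Let $Y\subset\PP^{n'}$ be a projective manifold. Give $L=\mO_Y(1)$ the Fubini--Study metric, and let $\omega$ be its curvature. The bundle $W_k=L^k\otimes(\C^{n'+1})^{\otimes k}$ has curvature $k\omega\cdot\mathrm{Id}$ and a tautological holomorphic section $\sigma_k$ with $|\sigma_k|=1$. Define $Q_k$ by
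\begin{equation}\label{eq-euler}
0\longrightarrow\mO\xrightarrow{\ \sigma_k\ }W_k\longrightarrow Q_k\longrightarrow0,
\end{equation}
and identify it with $\sigma_k^\perp$. Along a disc $y(t)$ in $Y$, the section $\sigma_k'=\nabla_t\sigma_k$ is a holomorphic section of $Q_k$. We have
\begin{equation}\label{eq-Qcurv}
|\sigma_k'|^2=k\omega(y'),\qquad \Theta^{Q_k}=k\omega(y')\,\mathrm{Id}+\langle\,\cdot\,,\sigma_k'\rangle\sigma_k' .
\end{equation}

Let $V$ be another Hermitian holomorphic bundle. Write a holomorphic section of $W_k\otimes V$ along $y(t)$ as $\sigma_k\otimes w+z$, with $z\in Q_k\otimes V$. Then $z$ is holomorphic, and
\begin{equation}\label{eq-split}
\nabla_{\bt}w=\langle z,\sigma_k'\rangle,\qquad \nabla_t\nabla_{\bt}w=\langle\nabla_tz,\sigma_k'\rangle .
\end{equation}
The derivative of the section is $\sigma_k\otimes\nabla_tw+\sigma_k'\otimes w+\nabla_tz$. Hence $(y',\nabla_tw,\nabla_tz)$ are complex linear coordinates on the tangent space of the total space of $W_k\otimes V$. For a given tangent vector and a given base disc, $\nabla_t\nabla_tw$ and $\nabla_t\nabla_tz$ can be prescribed freely at $t=0$.

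\section{Subharmonic weights and Finsler metrics}\label{sec-weights}

In this section $Y$ is a compact complex manifold with a Hermitian metric $\omega$.

\subsection{The obstruction and the examples}
By upper semi-continuity, a subharmonic weight satisfies $\Phi\le\log\omega+C$. We set $\Phi(0)=-\infty$.

In a chart, consider the discs $\gamma(t)=y+tv+t^2a+t^3b$. For $t\ne0$, the map $(a,b)\mapsto(\gamma(t),\gamma'(t))$ is an affine isomorphism. Average the sub-mean value inequality over a small circle in $t$, and against a bump function in $(a,b)$. This gives smooth compactly supported probability densities $\mu_v$ on $T_Y\setminus 0$, locally depending smoothly on $v$, such that
\begin{equation}\label{eq-mean}
\Phi(v)\le\int\Phi\,d\mu_v
\end{equation}
whenever $\Phi$ is subharmonic along the curves $\gamma'$. In particular, \emph{a subharmonic weight is not equal to $-\infty$ almost everywhere}.

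\begin{proposition}\label{prop-obstruction}
Let $(X,h)$ be a compact Hermitian manifold with $R_h>0$, and let $f:X\to Y$ be holomorphic and surjective. Then $Y$ has no subharmonic weight.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is a weight. The function $\Phi(df(\xi))-\log h(\xi)$ is upper semi-continuous on $\PP(T_X)$. By Sard's theorem the image of $df$ has full measure, so this function has a finite maximum, say at $[\xi]$. By Lemma \ref{lem-disc}(1), there is a disc $\gamma$ tangent to $\xi$ with $\Delta\log h(\gamma')<0$. Then $\Phi((f\circ\gamma)')-\log h(\gamma')$ is strictly subharmonic near $0$ and has a maximum at $0$. This is impossible.
\end{proof}

Let $T=\C^n/\Gamma$ be an abelian variety with $n\ge2$. Its \emph{Kummer manifold} is the quotient by $\pm1$ of the blow-up of $T$ at the set $T[2]$ of $2$-torsion points. This is a projective manifold. The square of the holomorphic volume form of $T$ descends to it, so it is not uniruled. For $n=2$ it is a K3 surface.

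\begin{proposition}\label{prop-examples}
Kummer manifolds and rationally connected projective manifolds have no subharmonic weight.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is a weight on the Kummer manifold $Y$ of $T$. Let $\pi:T\setminus T[2]\to Y$ be the natural local biholomorphism. For almost every $(x,v)\in T\times\C^n$, the line $x+\C v$ is dense in $T$ and misses $T[2]$. For such a pair, $u(t)=\Phi(d\pi_{x+tv}v)$ is subharmonic on $\C$, or identically $-\infty$.

Fix small disjoint closed balls around the points of $T[2]$. The function $u$ is bounded above at the points $t$ where $x+tv$ is not in the interior of a ball. The line meets the balls in disjoint bounded discs. By the maximum principle, $u$ is bounded above on $\C$, so it is constant. By density,
\[
u\le\log\omega(d\pi_{x'}v)+C\qquad\text{for all }x'\in T\setminus T[2].
\]
The curve $\tau\mapsto\pi(\tau v)$ extends holomorphically across $\tau=0$ and is even. Hence its derivative $d\pi_{\tau v}v$ tends to $0$ as $\tau\to0$. Therefore $u=-\infty$. So $\Phi=-\infty$ almost everywhere, a contradiction.

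Now let $Y$ be rationally connected. For $f:\PP^1\to Y$, the function $\Phi(f')$ is subharmonic on $\C$ and tends to $-\infty$ at infinity, so it is identically $-\infty$. There is a curve $f$ with $f^*T_Y$ ample \cite[IV.3.7]{Kol}. Since $H^1(\PP^1,f^*T_Y(-2))=0$, the algebraic map $f\mapsto f'(0)$ from $\mathrm{Hom}(\PP^1,Y)$ to $T_Y$ is dominant. Again $\Phi=-\infty$ almost everywhere.
\end{proof}

\subsection{Duality}
The result of this subsection is the following. No convexity of $G$ is claimed or needed.

\begin{proposition}\label{prop-dual}
Suppose that $Y$ has no subharmonic weight. Then there exist
\begin{itemize}
\item a smooth function $G:T_Y\setminus0\to(0,\infty)$ with $G(cv)=|c|^2G(v)$, and
\item for each $v\ne0$, a $2$-jet $y_v$ of a disc with $y_v'(0)=v$, depending smoothly on $v$ and satisfying $y_{cv}(t)=y_v(ct)$,
\end{itemize}
such that $\Delta G(y_v')<0$ for all $v\neq0$.
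\end{proposition}

\begin{proof}
Put $Y_1=\PP(T_Y)$. Let $\mV\subset T_{Y_1}$ be the subbundle whose fibre at $[v]$ consists of the vectors projecting into $\C v$. Its non-vertical vectors are exactly the tangent vectors of the lifts $[\gamma']$ of immersed discs. The Levi form of $\log\omega$ on $T_Y\setminus0$ descends to a Hermitian form $\theta$ on $Y_1$. Fix a volume form on $Y_1$.

\emph{Step 1: a hypoelliptic operator.} Let $\mathcal C$ be the cone of smooth positive definite Hermitian sections $B$ of $\mV\otimes\overline\mV$. Put $D_B\varphi=B\cdot\mL\varphi$, where the dot is contraction. Locally $D_B=\sum X_j^2+X_0$, where the real vector fields $X_j$, $j\ge1$, span $\mV$. In standard coordinates $\mV$ is spanned by $\p/\p y_1+\sum_{j\ge2}p_j\,\p/\p y_j$ and the $\p/\p p_j$, so it is bracket generating.

By H\"ormander's theorem \cite{Hor}, $D_B$ and its adjoint satisfy subelliptic estimates and are hypoelliptic. For a large constant $C$, the operator $D_B-C$ therefore has a compact inverse on $L^2$. So the Fredholm alternative holds for $D_B$ on smooth functions, with index zero. By Bony's strong maximum principle \cite{Bony}, $D_B\varphi\ge0$ forces $\varphi$ to be constant. Hence $\ker D_B^*$ is a line, and its generator is not orthogonal to any nonzero non-negative smooth function. The generator thus has constant sign, and by the maximum principle again it has no zeros. To summarize:
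\begin{itemize}
\item[(i)] $\ker D_B^*$ is spanned by a positive function, and the range of $D_B$ is its orthogonal complement;
\item[(ii)] the range of $D_B^*$ is the space $C_0^\infty$ of smooth functions of mean zero.
\end{itemize}

\emph{Step 2: separation.} Define $\mL^*B$ by $\int\varphi\,\mL^*B=\int B\cdot\mL\varphi$, so that $\mL^*(fB)=D_B^*f$. We claim that some $B\in\mathcal C$ satisfies
\begin{equation}\label{eq-B}
\mL^*B=0,\qquad\int B\cdot\theta<0 .
\end{equation}
Suppose not. Then the convex set
\[
\Big\{\Big(\mL^*B,\ \tau+\int B\cdot\theta\Big):B\in\mathcal C,\ \tau>0\Big\}\subset C^\infty_0\times\R
\]
misses the origin. It is open, by (ii) and the open mapping theorem. By the Hahn--Banach theorem, some continuous functional $(\varphi,\kappa)$ is positive on it, where $\varphi$ is a distribution and $\kappa\in\R$. By (i), the set contains $(0,\tau)$ for all large $\tau$. So $\kappa>0$, and we may take $\kappa=1$. It follows that $\theta+\mL\varphi\ge0$ on $\mV$ in the sense of distributions.

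Consider the distribution $\Phi=\log\omega+\varphi$ on $T_Y\setminus0$. In a chart, the affine group acts transitively on the pairs $(y,v)$ and permutes the curves $\gamma'$. Convolution with an approximate identity on this group gives smooth functions $\Phi_\delta\to\Phi$ that are subharmonic along these curves. By \eqref{eq-mean}, they are locally bounded above, uniformly in $\delta$. Hence
\[
\Phi^*(v)=\inf\{a\in\R:\Phi\le a\text{ near }v\}
\]
is upper semi-continuous with values in $[-\infty,\infty)$, and it has the required homogeneity. It is not identically $-\infty$, because a distribution cannot lie below every constant.

If $\psi\ge\Phi^*$ is continuous, then $\Phi\le\psi$, so $\Phi_\delta\le\psi+o(1)$ locally uniformly. Apply the sub-mean value inequality for $\Phi_\delta$ to a small immersed disc $\gamma$ and to its small affine perturbations. This shows that $\Phi^*(\gamma'(0))$ is at most the mean of $\psi(\gamma')$ over the boundary circle. Letting $\psi$ decrease to $\Phi^*$, we see that $\Phi^*$ is a subharmonic weight. This contradiction proves the claim.

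\emph{Step 3: a field of discs.} Take $B$ as in \eqref{eq-B}. Then $D_B^*1=0$. By (i), there is a smooth $\varphi$ such that $\Theta=\theta+\mL\varphi$ satisfies $B\cdot\Theta<0$ everywhere. Completing the square and using a partition of unity, write
\[
B=\xi\otimes\bar\xi+\sum_{j=1}^J\zeta_j\otimes\bar\zeta_j .
\]
Here $\xi$ is a nowhere vertical local section of $\mV$, defined up to a unimodular factor, and the $\zeta_j$ are vertical vector fields. Each $\zeta_j$ is supported in a small open set on which $\xi$ is defined and on which $\p\phi_j(\xi)\ne0$ for some real function $\phi_j$ pulled back from $Y$. Thus
\[
\Theta(\xi)+\sum_j\Theta(\zeta_j)<0 .
\]

Put $\tilde\xi=\xi+e^{\im\phi_1/\delta}\zeta_1$ and
\[
\tilde\varphi=\varphi+\delta^2\re\big(f e^{\im\phi_1/\delta}\big),\qquad f=\frac{2\Theta(\zeta_1,\bar\xi)}{|\p\phi_1(\xi)|^2}.
\]
The new form is $\tilde\Theta=\Theta-\re(fe^{\im\phi_1/\delta})|\p\phi_1|^2+O(\delta)$. Since $\p\phi_1$ vanishes on vertical vectors,
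\[
\tilde\Theta(\tilde\xi)=\Theta(\xi)+\Theta(\zeta_1)+O(\delta),\qquad\tilde\Theta(\zeta_j)=\Theta(\zeta_j)+O(\delta).
\]
For small $\delta$, we have removed $\zeta_1$ and kept the strict inequality. After $J$ such steps, $\Theta(\xi)<0$.

Put $G=e^\varphi\omega$. The line spanned by $\xi$ at $[v]$ determines $y_v''(0)$ modulo $\C v$. We fix $y_v''(0)$ by the condition $\p_tG(y_v')=0$. Then $\Delta G(y_v')=G(v)\,\Delta\log G(y_v')<0$.
\end{proof}

\section{Construction of Hermitian metrics}\label{sec-construction}

Until Section \ref{sec-proofs}, $Y$ is projective, $L$ and $\omega$ are as in Section \ref{sec-euler}, and $(G,y_v)$ is as in Proposition \ref{prop-dual}. Fix real functions $\phi_1,\dots,\phi_r$ that immerse $Y$ in $\R^r$. Thus
\begin{equation}\label{eq-phases}
\sum_i|\p\phi_i(v)|^4>0\qquad\text{for }v\ne0 .
\end{equation}

\subsection{Recording the tangent direction}
Let $V=W_l\otimes\C^d\otimes\C^r$, where $d$ and $l$ are to be chosen. We consider pairs $(N,q)$ depending smoothly on $y\in Y$, $x\in\C^r$ and $w\in V_y$. Here $N:T_{Y,y}\to V_y$ is a linear map and $q$ is a Hermitian form on $T_{Y,y}$. For $\omega(v)=1$, put
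\[
\mG(N,q)=-\Delta\big[q(y_v(t),x,w(t))(y_v'(t))\big],
\]
where $x$ is constant and $w(t)$ is a holomorphic section along $y_v$ with $w(0)=w$ and $\nabla_tw(0)=N(v)$. This quantity is linear in $q$. It involves no derivatives of $N$.

\begin{proposition}\label{prop-track}
For suitable $d$ and $l$, there is such a pair $(N,q)$, defined for $(x,w)\ne0$, with $q$ positive definite and with the following properties.
\begin{itemize}
\item[(1)] Multiplying $(x,w)$ by $a\in\C^*$ multiplies $N$ by $a$ and $q$ by $|a|^2$.
\item[(2)] For some $R>0$, the pair agrees on $\{|w|\ge R|x|\}$ with a pair $(N_\infty,q_\infty)$ that is independent of $x$. Here $N_\infty$ is linear in $w$, and $q_\infty$ is a Hermitian form in $w$.
\item[(3)] $\mG(N,q)\ge c(|x|^2+|w|^2)$. In particular, $\mG(N_\infty,q_\infty)\ge c|w|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We work with $|x|=1$. The construction will be equivariant under unimodular scalars, so it extends by homogeneity.

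\emph{Step 1: the data.} Embed the bundle of self-adjoint endomorphisms of $(T_Y,\omega)$ isometrically in $Y\times\R^d$. Let $I(v)$ be the image of $v\otimes v^*$, and put $\iota=I/\omega$. Then $I$ is an $\R^d$-valued Hermitian form, $|\iota|=1$, and $\iota$ embeds $\PP(T_Y)$ in $Y\times\R^d$.

By Euler's identities, the fibrewise complex Hessian of $G$ at $v_0$ is a Hermitian form that agrees with $G$ to first order at $v_0$. Compose with a fibrewise retraction onto the image of $\iota$, and cut off. This gives Hermitian forms $U_p$ on $T_Y$, compactly supported in $p\in\R^d$, such that $U_p(v)-G(v)$ vanishes to second order on $\{p=\iota(v)\}$. Also choose a $\C^d$-valued $(1,0)$-form $n_0(p)$ on $Y$, smooth and compactly supported in $p$, with
\begin{equation}\label{eq-n0}
n_0(\iota(v))(v)=2\,\p_t\iota(y_v').
\end{equation}
This is possible because the right side is homogeneous of bidegree $(1,0)$ in $v$.

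Decompose
\[
w=\sigma_l\otimes s+u,\qquad s=p\otimes x+s_1,\qquad p=\re\langle s,x\rangle\in\R^d,\qquad e=p-\iota(v),
\]
where $u\in Q_l\otimes\C^d\otimes\C^r$. Let $\nu\ge1$ and $\chi\in[0,1]$. In the coordinates of Section \ref{sec-euler}, define $N^\chi$ by
\[
\p_ts=\chi\,n_0(p)(v)\otimes x,\qquad\nabla_tu=n_1(v).
\]
Here $n_1$ is the linear map with values in $(\nabla\sigma_l)(T_Y)\otimes\C^d\otimes\C^r$ determined by
\[
\langle n_1(v),\nabla_v\sigma_l\rangle=\nu\big(\chi I(v)\otimes x-\omega(v)s\big).
\]
It exists because the right side is sesquilinear in $v$ and $l^{-1/2}\nabla\sigma_l$ is an isometry on $T_Y$. Moreover $|n_1|^2\le C\nu^2(\chi+|s|^2)/l$. Finally, put
\[
q^1=U_p+\big(\Lambda_1|e|^2+\Lambda_2|s_1|^2+\Lambda_3|u|^2\big)\omega,\qquad
q_\infty=\big(|s|^2+\Lambda_3|u|^2\big)\omega,\qquad N_\infty=N^0 .
\]
The function $q^1$ is a Hermitian form in $v$, since $|e|^2\omega=(|p|^2+1)\omega-2p\cdot I$. For large $\Lambda_1$ we have $q^1\ge G>0$.

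\emph{Step 2: the estimate for $(N^1,q^1)$.} Let $\omega(v)=1$, and let $c_0>0$ be a lower bound for $-\Delta G(y_v')$. By \eqref{eq-split},
\[
|\p_{\bt}s|\le\sqrt l\,|u|,\qquad\Delta s=\nu(\iota(v)\otimes x-s).
\]
Taking components and using \eqref{eq-n0}, we get
\begin{gather*}
|\p_te|\le C(|e|+\sqrt l\,|u|),\qquad\Delta e=-\nu e+O(1),\\
|\p_ts_1|+|\p_{\bt}s_1|\le C(1+\sqrt l\,|u|),\qquad\Delta s_1=-\nu s_1 .
\end{gather*}
Also $\Delta|u|^2\le|n_1|^2-l|u|^2$, by \eqref{eq-bochner} and \eqref{eq-Qcurv}. For large $l$ it follows that
\begin{align*}
-\Delta\big(U_p(y_v')\big)&\ge c_0-C(\nu|e|^2+|e|+l|u|^2),\\
-\Delta(|e|^2\omega)&\ge2\nu|e|^2-C(|e|+|e|^2+l|u|^2),\\
-\Delta(|s_1|^2\omega)&\ge2\nu|s_1|^2-C(1+|s_1|^2+l|u|^2),\\
-\Delta(|u|^2\omega)&\ge\tfrac12l|u|^2-C\nu^2(1+|s|^2)/l .
\end{align*}
Here $\omega$ stands for $\omega(y_v'(t))$, and $C$ is independent of $\nu$, $l$ and the $\Lambda_i$. The first line uses the second order vanishing of $U_p-G$ at $e=0$.

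Choose $\Lambda_1\ge C$, and $\Lambda_2>0$ with $C\Lambda_2\le c_0/4$. Next choose $\Lambda_3$ large, to absorb the terms $l|u|^2$. Then choose $\nu$ large, to absorb $|e|$, $|e|^2$ and $|s_1|^2$ at a cost of $c_0/4$. Finally choose $l$ large. Since $|s|^2\le2+2|e|^2+|s_1|^2$, we obtain
\[
\mG(N^1,q^1)\ge c(1+|w|^2).
\]
For $\chi=0$ we have $\p_ts=0$ and $\Delta s=-\nu s$, so $-\Delta(|s|^2\omega)\ge2\nu|s|^2-C(|s|^2+l|u|^2)$. The same choices therefore give $\mG(N_\infty,q_\infty)\ge c|w|^2$.

\emph{Step 3: interpolation.} All parameters are now fixed. Changing $\chi$ changes $N^\chi$ by a bounded amount. Hence, for all $\chi\in[0,1]$,
\[
\min\{\mG(N^\chi,q^1),\mG(N^\chi,q_\infty)\}\ge c|w|^2-C(1+|w|).
\]
Take $\chi=\chi_0(\log|w|/\log R)$, where the cut-off $\chi_0$ is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put $N=N^\chi$ and $q=\chi q^1+(1-\chi)q_\infty$. The derivatives of $\chi$ contribute $O(|w|^2/\log R)$ to $\mG$, and only where $|w|\ge\sqrt R$. For large $R$, all three properties hold.
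\end{proof}

\subsection{A metric with a pole}
Proposition \ref{prop-track} gives positivity only along the graph of $N$. We treat the other tangent vectors by tensoring $V$ with $W_k$. The key estimate concerns the quotient $Q_k$.

\begin{lemma}\label{lem-Q}
Let $V$ have curvature $l\omega\cdot\mathrm{Id}$, with $l\ge0$ fixed. Let $z$ be a holomorphic section of $Q_k\otimes V$ along $y_v$, where $\omega(v)=1$. Put $\dot z=\nabla_tz$ and
\[
T=|\dot z|^2+\tfrac52k\,\omega(y_v')|z|^2+\tfrac12|\langle z,\sigma_k'\rangle|^2 .
\]
For all large $k$,
\begin{equation}\label{eq-T}
-\Delta T\ge\tfrac15\big(k|\dot z|^2+k^2|z|^2\big)-|\nabla_t\dot z|^2 .
\end{equation}
The same holds for sections of $L^k$, with the last term of $T$ omitted.
\end{lemma}

\begin{proof}
Write $\sigma'=\sigma_k'$ and $\sigma''=\nabla_t\sigma'$. By \eqref{eq-bochner} and \eqref{eq-Qcurv},
\[
\langle\sigma'',\sigma'\rangle=O(k),\qquad|\sigma''|^2=2k^2+O(k),\qquad\nabla_{\bt}\sigma''=-2k\sigma'.
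\]
So $e_1=\sigma'/\sqrt k$ and $e_2=\sigma''/(\sqrt2k)$ are orthonormal up to $O(k^{-1/2})$. Put $z_i=\langle z,e_i\rangle$, $\dot z_i=\langle\dot z,e_i\rangle$ and $a=\langle z,\sigma'\rangle$. We have
\begin{gather*}
\nabla_{\bt}\dot z=-(k+l)\omega(y_v')z-\sigma'\otimes a,\\
\nabla_ta=\langle\dot z,\sigma'\rangle,\qquad\nabla_{\bt}a=\langle z,\sigma''\rangle,\qquad\nabla_t\nabla_{\bt}a=\langle\dot z,\sigma''\rangle-2ka .
\end{gather*}
Put $J=\sqrt2\,k^{3/2}\re\langle z_1,\dot z_2\rangle$. Up to errors $O(k^{-1/2})(k|\dot z|^2+k^2|z|^2)$, formula \eqref{eq-bochner} gives
\begin{align*}
-\Delta|\dot z|^2&=-|\nabla_t\dot z|^2+3k(|\dot z|^2+|\dot z_1|^2)-k^2(|z|^2+3|z_1|^2)+2J,\\
-\Delta(k\omega|z|^2)&=-k|\dot z|^2+k^2(|z|^2+|z_1|^2),\\
-\Delta|a|^2&=-k|\dot z_1|^2+k^2(4|z_1|^2-2|z_2|^2)-2J .
\end{align*}
Therefore, up to the same errors,
\[
-\Delta T+|\nabla_t\dot z|^2=\tfrac12k|\dot z|^2+\tfrac52k|\dot z_1|^2+k^2\big(\tfrac32|z|^2+\tfrac32|z_1|^2-|z_2|^2\big)+J .
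\]
Since $|J|\le\frac14k|\dot z_2|^2+2k^2|z_1|^2$, the right side is at least $\frac14k|\dot z|^2+\frac12k^2|z|^2$, again up to such errors. For $L^k$, the terms with subscripts are absent.
\end{proof}

Return to the bundle $V$ of Proposition \ref{prop-track}. For $j\ge0$, put
\begin{equation}\label{eq-E}
E=\mO^{\oplus r}\oplus(W_k\otimes V)\oplus Q_{k+l}^{\oplus r}\oplus(L^{k+l})^{\oplus j},\qquad X=\PP(E).
\end{equation}
The last two summands are needed only to deform $X$ to a product of arbitrary large dimension. Write a point of $E$ as $(x,w,z)$. Here $x\in\C^r$, the $W_k\otimes V$ component has $\sigma_k$-part $\sigma_k\otimes w$, and $z$ collects the components in $Q_k\otimes V$ and in the last two summands. Put
\[
\rho=|x|^2+|w|^2+|z|^2,\qquad\|x\|^2=|x|^2/\rho,\qquad A=\{x=0\}\subset X .
\]
We regard $x$ as a section of $\mO_X(1)^{\oplus r}$. The form $\Omega=\mL\log\rho$ descends to $X$ as the curvature of $\mO_X(1)$.

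\begin{proposition}\label{prop-pole}
For some $k$ and all $j\geq0$, there is a Hermitian metric $g$ on $X$ such that
\begin{itemize}
\item[(1)] $R_g+\mL\log\|x\|^2\cdot g>0$ on $X\setminus A$;
\item[(2)] $R_g-\Omega\cdot g>0$ near $A$, in all directions;
\item[(3)] along $A$ there is a holomorphic orthogonal splitting $T_X|_A=T_A\oplus\mN$, and $g=\lambda|\nabla x|^2$ on $\mN$ for a constant $\lambda>0$.
\end{itemize}
\end{proposition}

\noindent By Lemma \ref{lem-disc}(2), statement (1) says that $g/\|x\|^2$ has positive holomorphic sectional curvature on $X\setminus A$.

\begin{proof}
\emph{Step 1: definition of the metric.} Let $\chi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put
\[
(\tilde N,\tilde q)=(N_\infty,q_\infty)+\chi(|z|^2/|x|^2)\big((N,q)-(N_\infty,q_\infty)\big).
\]
This pair is smooth on $E\setminus0$. It equals $(N_\infty,q_\infty)$ outside the set
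\[
\mK=\{|w|\le R|x|,\ |z|\le2|x|\}.
\]
It is a function of $(y,x,w,|z|^2)$, and its derivatives on $\{\rho=1\}$ are bounded independently of $k$ and $j$. Let $\mG=\mG(\tilde N,\tilde q)$ be computed with $|z|^2$ frozen. On $\{\rho=1\}$,
\begin{equation}\label{eq-G}
\mG\ge c-C|z|^2 .
\end{equation}
Indeed, this follows from Proposition \ref{prop-track}(3) where $|z|\le|x|$, and also outside $\mK$. On the rest of $\mK$, the number $|z|$ is bounded below.

A tangent vector of $E$ has coordinates $(v,x',\dot w,\dot z)$, as in Section \ref{sec-euler}. Let $T$ be the sum of the forms of Lemma \ref{lem-Q} over the summands of $z$, with $k+l$ in place of $k$ on the last two summands of $E$. For $0<\epsilon<1\le\lambda$, define
\[
H=\lambda|x'|^2+\epsilon|P|^2+\sqrt\epsilon\,\tilde q(v)+T,\qquad P=\dot w-\tilde N(v).
\]
This is a Hermitian metric on $E\setminus0$, and scalar multiplication by $a$ multiplies it by $|a|^2$. Let $Z$ be the Euler vector field, and put
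\[
\bar H(\xi)=\min_{a\in\C}H(\xi+aZ).
\]
Then $g=\bar H/\rho$ descends to a Hermitian metric on $X$. Near $A$ it is invariant under $x\mapsto-x$. The eigenbundles of this involution give (3).

Represent a tangent vector of $X$ by a vector $\xi$ that is $H$-orthogonal to $Z$, at a point where $\rho=1$. For any disc $\gamma$ in $E$ tangent to $\xi$, put $\phi(t)=H(\gamma',\bar Z)$. Then $\phi(0)=0$ and $\bar H(\gamma')=H(\gamma')-|\phi|^2/H(Z)$. Also $H(Z)\le\lambda$ at $t=0$. By Lemma \ref{lem-disc}(1),
\begin{equation}\label{eq-quot}
R_g-\Omega\cdot g\ \ge\ -\Delta H(\gamma')+\lambda^{-1}|\p_{\bt}\phi|^2 .
\end{equation}

Let $\omega_0=\mL\log|x|^2(\xi)\ge0$ on $\mK$, and $\omega_0=0$ outside $\mK$. Since $\mL\log\|x\|^2=\mL\log|x|^2-\Omega$, both (1) and (2) will follow from
\begin{equation}\label{eq-goal}
R_g-\Omega\cdot g+\omega_0\,g>0 .
\end{equation}
If $v=0$, take for $\gamma$ a line in the fibre of $E$. Then $H(\gamma')$ is constant and $\p_{\bt}\phi=H(\xi)>0$, so \eqref{eq-goal} holds. From now on we assume $\omega(v)=1$.

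\emph{Step 2: the main estimate.} Choose $\gamma$ over the base disc $y_v$, with
\[
x''=0,\qquad\nabla_tP=0,\qquad\nabla_t\dot z=-\epsilon\,\sigma_k'\otimes P\in Q_k\otimes V .
\]
Put $b=\langle\dot z,\sigma_k'\rangle\in V$, so that $|b|\le\sqrt k\,|\dot z|$. Put
\[
\mu=|P|+|\dot z|+\sqrt k\,|z|,\qquad
\mu_1=\begin{cases}\mu+|x'|&\text{on }\mK,\\ \mu&\text{outside }\mK.\end{cases}
\]
By \eqref{eq-split}, we have $\nabla_tw=\tilde N(v)+P$, $\nabla_{\bt}w=O(\mu)$ and $\nabla_t\nabla_{\bt}w=b$. Also $\p_t|z|^2=O(\mu)$ and $\Delta|z|^2=O(\mu^2)$. Outside $\mK$ the pair $(\tilde N,\tilde q)$ does not depend on $x$. The chain rule now gives
\begin{align*}
\nabla_{\bt}P&=b+O(1+\mu_1),\\
\nabla_t\nabla_{\bt}P&=\langle\nabla_t\dot z,\sigma_k'\rangle+O(1+|b|+\mu_1^2)=-\epsilon kP+O(1+|b|+\mu_1^2),\\
-\Delta\tilde q&=\mG+O(|b|+\mu_1+\mu_1^2),
\end{align*}
with constants independent of $\epsilon,\lambda,k,j$.

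By \eqref{eq-bochner}, the term $-\epsilon kP$ contributes $2\epsilon^2k|P|^2$ to $-\Delta(\epsilon|P|^2)$. The corresponding loss in \eqref{eq-T} is $|\nabla_t\dot z|^2=\epsilon^2k|P|^2$. Using \eqref{eq-G}, we get
\begin{align*}
-\Delta H\ \ge\ &\tfrac15\big(k|\dot z|^2+k^2|z|^2\big)+\epsilon^2k|P|^2+\sqrt\epsilon\,(c-C|z|^2)\\
&-C\epsilon(1+|b|^2)-C\sqrt\epsilon\,|b|-C\mathcal E,
\end{align*}
where $\mathcal E=\mu_1+\mu_1^2+\sqrt k\,\mu^2+\mu\mu_1^2$. For small $\epsilon$,
\[
C\epsilon(1+|b|^2)+C\sqrt\epsilon\,|b|\le C'\epsilon+\tfrac1{10}k|\dot z|^2,\qquad C'\epsilon\le\tfrac12c\sqrt\epsilon .
\]
Fix such an $\epsilon$. Then there is $c_1>0$, independent of $\lambda,k,j$, such that for large $k$
\begin{equation}\label{eq-main}
-\Delta H\ge c_1(1+k\mu^2)-C\mathcal E .
\end{equation}

\emph{Step 3: absorbing the errors.} We have
\begin{equation}\label{eq-phi}
\phi=\lambda\langle x',x\rangle+\epsilon\langle P,w\rangle+\langle\dot z,z\rangle .
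\end{equation}
Since $\phi(0)=0$, this gives $|\langle x',x\rangle|\le\mu$. On $\mK$ the number $|x|$ is bounded below, and
\[
|x'|^2=|x|^2\omega_0+|\langle x',x\rangle|^2/|x|^2 .
\]
So in all cases $\mu_1\le\sqrt{\omega_0}+C\mu$ and $\omega_0\,g\ge c\lambda\omega_0^2$. In particular,
\[
\mathcal E\le C\big(\sqrt{\omega_0}+\omega_0^2+\mu+\sqrt k\,\mu^2+\mu^3\big).
\]
Fix $\lambda$ so large that the contribution of $\sqrt{\omega_0}+\omega_0^2$ to \eqref{eq-main} is at most $c_1/4+\omega_0g$. For large $k$, the contribution of $\mu+\sqrt k\,\mu^2$ is at most $c_1/4+c_1k\mu^2/2$. By \eqref{eq-quot},
\[
R_g-\Omega\cdot g+\omega_0\,g\ \ge\ \tfrac12c_1(1+k\mu^2)-C\mu^3+\lambda^{-1}|\p_{\bt}\phi|^2 .
\]
This is positive if $\mu\le c_2k$, where $c_2=c_1/(2C)$.

Suppose that $\mu\ge c_2k$, and put $\Pi=\lambda|x'|^2+\epsilon|P|^2+|\dot z|^2$. For large $k$ we have $\sqrt k\,|z|\le\mu/2$, so $\Pi\ge c\mu_1^2$. Differentiate \eqref{eq-phi}, using $|\nabla_{\bt}\dot z|\le Ck$. This gives
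\[
\p_{\bt}\phi=\Pi+O(k+\sqrt k\,\mu+\mu_1)=\big(1+O(k^{-1/2})\big)\Pi .
\]
Hence $\lambda^{-1}|\p_{\bt}\phi|^2\ge c\mu^4>C\mu^3$ for large $k$. This proves \eqref{eq-goal}.
\end{proof}

\subsection{Removing the pole}
We first make the curvature positive along $A$, while keeping the inequality of Proposition \ref{prop-pole}(2) on $T_A$.

\begin{lemma}\label{lem-corrugation}
There is a smooth family $g_\tau$, $\tau\in[0,1]$, of Hermitian metrics on $X$ with $g_0=g$, such that for all nonzero $\xi\in T_A$ and all $\tau$,
\[
R_{g_\tau}(\xi)-\Omega(\xi)g_\tau(\xi)>0,\qquad R_{g_1}(\xi)>0 .
\]
\end{lemma}

\begin{proof}
Choose smooth sections $\zeta_1,\dots,\zeta_J$ of $\mO_X(1)$ with $\sum|\zeta_h|^2=1$. On $X\times(\R/2\pi\mathbb Z)$, put
\[
F(\cdot,\vartheta)=\Big|\sum_{h=1}^Je^{\im h\vartheta}\zeta_h\Big|^2 .
\]
Its mean in $\vartheta$ is $1$, so there is a smooth real function $F_2$ with $\p_\vartheta^2F_2=F-1$. Pull back the functions $\phi_i$ of \eqref{eq-phases} to $X$. For $\Lambda,\delta>0$, define
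\begin{gather*}
\beta_i=\delta\Lambda\sum_{h=1}^J\frac1h\,e^{\im h\phi_i/\delta}\,\zeta_h\,\p\phi_i,\qquad
\kappa=\delta^2\Lambda^2\sum_{i=1}^rF_2(\cdot,\phi_i/\delta)\,|\p\phi_i|^2,\\
g_\tau=g+2\tau\sqrt\lambda\,\re\sum_{i=1}^r\langle\beta_i,\nabla x_i\rangle+\tau^2\kappa .
\end{gather*}
For fixed $\Lambda$ we have $g_\tau=g+O(\delta)$, so these are metrics when $\delta$ is small.

Let $\xi\in T_A$ be a unit vector, and write $F_i=F(\cdot,\phi_i/\delta)$. The induced metric $g|_A+\tau^2\kappa$ differs from $g|_A$ by $O(\delta)$ in $C^1$. Therefore
\[
R_{g_\tau|_A}(\xi)=R_{g|_A}(\xi)-\tau^2\Lambda^2\sum_i(F_i-1)|\p\phi_i(\xi)|^4+O(\delta).
\]
Let $\gamma$ be a disc in $A$ tangent to $\xi$, with bounded $2$-jet. Let $e$ be a local holomorphic section of $\mN$. Then
\[
g_\tau(\II(\xi,\xi),\bar e)=\p_t\big[g_\tau(\gamma',\bar e)\big]+O(\delta),
\]
because $g_\tau(T_A,\overline\mN)=O(\delta)$ and the induced connection on $T_A$ is bounded. To leading order, $\p_t$ falls on the exponentials in the $\beta_i$. The $r$ summands of $\mN\cong\mO_X(1)^{\oplus r}|_A$ are orthogonal, so Bessel's inequality gives
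\[
|\II(\xi,\xi)|^2\ge\tau^2\Lambda^2\sum_iF_i\,|\p\phi_i(\xi)|^4-O(\delta).
\]
By Proposition \ref{prop-pole}(3), the second fundamental form of $A$ for $g$ vanishes. Lemma \ref{lem-disc}(3) now yields
\[
R_{g_\tau}(\xi)\ge R_g(\xi)+\tau^2\Lambda^2\sum_i|\p\phi_i(\xi)|^4-O(\delta).
\]
By \eqref{eq-phases}, the sum vanishes only on vectors tangent to the fibres of $A\to Y$. On such vectors $R_g>\Omega\cdot g>0$. By compactness we may choose $\Lambda$ large, and then $\delta$ small, to obtain both assertions.
\end{proof}

\begin{proposition}\label{prop-remove}
$X$ has a Hermitian metric with positive holomorphic sectional curvature.
\end{proposition}

\begin{proof}
All forms are evaluated on $g$-unit vectors. Along $A$, the kernel of $\nabla x$ is $T_A$. By Proposition \ref{prop-pole}, Lemma \ref{lem-corrugation} and compactness, there are a neighbourhood $U$ of $A$ and constants $B,c_3>0$ such that
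\begin{align}
R_{g_\tau}-\Omega\cdot g_\tau+B|\nabla x|^2\ge c_3,\qquad R_{g_1}+B|\nabla x|^2&\ge c_3&&\text{on }U,\label{eq-U1}\\
R_g-\Omega\cdot g&\ge c_3&&\text{on }U,\label{eq-U2}\\
R_g+\mL\log\|x\|^2\cdot g&\ge c_3&&\text{on }X\setminus U.\label{eq-U3}
\end{align}
Let $\chi$ be a cut-off equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. For $K>0$ and $\alpha,\eta\in(0,1)$, put
\[
\varrho=\|x\|^2+\eta,\qquad\tau=\chi(\varrho^\alpha),\qquad\psi=\log\varrho+K\varrho^\alpha,\qquad h=e^{-\psi}g_\tau .
\]
We have
\[
\mL\log\varrho=\Xi-\frac{\|x\|^2}{\varrho}\,\Omega,\qquad\text{where}\quad\Xi=\frac{|\nabla x|^2}{\varrho}-|\p\log\varrho|^2\ge0 .
\]
Put $\mP=\varrho^\alpha(\alpha\Xi+\alpha^2|\p\log\varrho|^2)$. Uniformly in $\eta$,
\[
\mL\varrho^\alpha=\mP+O(\alpha),\qquad|\p\varrho^\alpha|^2\le2\mP,\qquad\mP\ge\alpha^2\varrho^{\alpha-1}|\nabla x|^2 .
\]
So the error in Lemma \ref{lem-disc}(4) is at most $C(\sqrt\mP+\mP+\alpha)\le c_3/4+C'\mP+C\alpha$. Choose $K$ large and then $\alpha$ small. By Lemma \ref{lem-disc}(2),
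\begin{equation}\label{eq-last}
e^\psi R_h\ge R_{g_\tau}+\mL\log\varrho\cdot g_\tau+\mP-c_3/2 .
\end{equation}
Since $\alpha^2(3/2)^{(1-\alpha)/\alpha}\to\infty$ as $\alpha\to0$, we may also assume that the set $\{\varrho^\alpha\le\frac23\}$ lies in $U$, and that $\mP\ge B|\nabla x|^2$ on it. There are now three regions.

Where $\varrho^\alpha\le\frac13$, we have $\tau=1$. Take the convex combination of the two inequalities in \eqref{eq-U1} with weights $\|x\|^2/\varrho$ and $\eta/\varrho$. It shows that the right side of \eqref{eq-last} is at least $c_3/2$.

Where $\frac13\le\varrho^\alpha\le\frac23$, the ratio $\|x\|^2/\varrho$ tends uniformly to $1$ as $\eta\to0$. The first inequality in \eqref{eq-U1} then shows that $R_h>0$ for small $\eta$.

Where $\varrho^\alpha\ge\frac23$, we have $\tau=0$. For small $\eta$, we get $R_h>0$ from \eqref{eq-U2} on $U$, and from \eqref{eq-U3} on $X\setminus U$.
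\end{proof}

\subsection{Proof of Theorem \ref{thm-main} and applications}\label{sec-proofs}
We use the fact that positive holomorphic sectional curvature is open under deformation. Indeed, let $J_s$ be a smooth family of complex structures on a compact manifold, and let $h$ be Hermitian for $J_0$. Then $\frac12(h+J_s^*h)$ is Hermitian for $J_s$, and its Chern curvature depends continuously on $s$.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) is Proposition \ref{prop-obstruction}.

Assume (c). By Propositions \ref{prop-dual} and \ref{prop-remove}, the manifold $\PP(E)$, with $E$ as in \eqref{eq-E}, has a Hermitian metric with positive holomorphic sectional curvature for every $j\ge0$. Multiply the extension class of \eqref{eq-euler}, with $k+l$ in place of $k$, by a parameter $s$. This gives a family of bundles equal to $\mO\oplus Q_{k+l}$ at $s=0$ and isomorphic to $W_{k+l}$ for $s\ne0$. So $E$ has arbitrarily small deformations isomorphic to
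\[
W_{k+l}^{\oplus r}\oplus(W_k\otimes V)\oplus(L^{k+l})^{\oplus j}.
\]
This bundle is a direct sum of copies of $L^{k+l}$, so its projectivization is $Y\times\PP^m$. As $j$ varies, $m$ takes all large values. Openness gives (a).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-counter}]
Statement (1) follows from Proposition \ref{prop-examples} and Theorem \ref{thm-main}. The manifold $S\times\PP^m$ is not rationally connected because it carries a nonzero holomorphic $2$-form. Statement (2) follows by openness. Small deformations of $S$ are K\"ahler, and a very general one is not projective \cite[Chapter VIII]{BHPV}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Statement (1) follows from Proposition \ref{prop-examples} and Theorem \ref{thm-main}.

For (2), projective spaces give the value $0$. Let $Y$ be a Kummer manifold of dimension $n\ge2$. It is not uniruled, so the projection $Y\times\PP^m\to Y$ is the MRC fibration, and we get the value $n$. If the value were $1$, then $X$ would map holomorphically onto a curve of positive genus. A holomorphic $1$-form on that curve gives a subharmonic weight, contrary to Proposition \ref{prop-obstruction}.

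For (3), a projective Kummer surface is an \'etale double cover of an Enriques surface $Y$ \cite{Keum}. A subharmonic weight on $Y$ would pull back to the Kummer surface. Hence $Y$ satisfies (c), and so (a), while $\pi_1(Y\times\PP^m)=\mathbb Z/2$.
\end{proof}

\end{document}
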